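\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\FW}{\mathrm{FW}}
\DeclareMathOperator{\ind}{\mathbf{1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{CorollaryLetter}[TheoremLetter]{Corollary}
\numberwithin{equation}{section}

\title{Endpoint weak-type bounds by counting cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weighted weak-type $(r,r)$ theorem of Nieraeth and Stockdale for operators with $(r,s)$ limited-range sparse domination of $\ell^q$-type. Two elementary counting estimates reduce the theorem, for all exponents at once, to an explicit integral in one variable. The value of this integral also shows that the logarithmic factor can be dropped whenever $q<r$.
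\end{abstract}

\maketitle

\section{Introduction}

The weak-type $(1,1)$ norm of a Calder\'on-Zygmund operator $T$ with respect to a weight $w\in A_1$ obeys
\begin{equation}\label{eq:cz}
\|T\|_{L^1_w(\R^d)\to L^{1,\infty}_w(\R^d)}\lesssim [w]_1(1+\log[w]_{\FW}).
\end{equation}
With $[w]_1$ inside the logarithm, this estimate comes from the work of Lerner, Ombrosi, and P\'erez \cite{LOP08,LOP09}. Hyt\"onen and P\'erez brought in the Fujii-Wilson constant in \cite{HP13}, and Lerner, Nazarov, and Ombrosi proved in \cite{LNO20} that the logarithm is needed.

The only property of $T$ that \eqref{eq:cz} requires is sparse domination. This was shown for pointwise domination by Domingo-Salazar, Lacey, and Rey in \cite{DLR16}. Frey and Nieraeth \cite{FN19} then treated sparse form domination, which asks that each pair $f\in L^\infty_0(\R^d)$, $g\in L^1(\R^d)$ admit a sparse collection $\mc{S}$ with
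\[
\int_{\R^d}|Tf||g|\dd x\lesssim\sum_{Q\in\mc{S}}\langle f\rangle_{1,Q}\langle g\rangle_{1,Q}|Q|.
\]

\begin{TheoremLetter}\label{thm:A}
The bound \eqref{eq:cz} holds for every $w\in A_1$ and every operator $T$ with sparse form domination.
\end{TheoremLetter}

The non-integral operators of Bernicot, Frey, and Petermichl \cite{BFP16} and the square functions of Bailey, Brocchi, and Reguera \cite{BBR23} call for more general forms. Let $0<r<s\leq\infty$ and $0<q<s$. An operator $T$ has \emph{$(r,s)$ limited-range sparse domination of $\ell^q$-type} if each pair $f\in L^\infty_0(\R^d)$, $g\in L^1(\R^d)$ admits a sparse collection $\mc{S}$ with
\begin{equation}\label{eq:dom}
\int_{\R^d}|Tf|^q|g|\dd x\lesssim\sum_{Q\in\mc{S}}\langle f\rangle_{r,Q}^q\langle g\rangle_{(\frac{s}{q})',Q}|Q|.
\end{equation}
The corresponding endpoint weight class $A_{r,(r,s)}$ is given by
\[
w_{r,s}:=w^{\frac{1}{\frac1r-\frac1s}}\in A_1,\qquad [w]_{r,(r,s)}:=[w_{r,s}]_1^{\frac1r-\frac1s}.
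\]
We prove the following theorem.

\begin{TheoremLetter}\label{thm:B}
Let $0<r<s\leq\infty$ and $0<q<s$, and suppose that $T$ has $(r,s)$ limited-range sparse domination of $\ell^q$-type. If $w\in A_{r,(r,s)}$ and $f\in L^r_w(\R^d)$, then
\[
\|(Tf)w_{r,s}^{-\frac1s}\|_{L^{r,\infty}(\R^d,w_{r,s})}\lesssim K([w_{r,s}]_{\FW})\,[w]_{r,(r,s)}\|f\|_{L^r_w(\R^d)},
\]
where
\[
K(W):=\begin{cases}
W^{\frac1q-\frac1r}&\text{if $q<r$,}\\
(1+\log W)^{\frac1r}&\text{if $q=r$,}\\
1&\text{if $q>r$.}
\end{cases}
\]
\end{TheoremLetter}

\noindent For $q\geq r$ this is the main result of Nieraeth and Stockdale \cite[Theorem~B]{NS24}. For $q<r$ it is stronger than their result, which carries the additional factor $(1+\log[w_{r,s}]_{\FW})^{\frac1r}$. Theorem~\ref{thm:A} is the case $r=q=1$, $s=\infty$. More generally, the choice $s=\infty$ gives the following.

\begin{CorollaryLetter}\label{cor:C}
Let $r,q>0$ and $w^r\in A_1$. Every $T$ with $(r,\infty)$ limited-range sparse domination of $\ell^q$-type satisfies
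\[
\|T\|_{L^r_w(\R^d)\to L^{r,\infty}_w(\R^d)}\lesssim K([w^r]_{\FW})\,[w^r]_1^{\frac1r}.
\]
\end{CorollaryLetter}

Whether the logarithm is needed in Corollary~\ref{cor:C} for $q<r$ was asked in \cite{NS24}. The negative answer is due to Gon\c{c}alves and Lorist \cite[Theorem~B(ii)]{GL26}, who work with sparse operators on filtered measure spaces. They follow the method of \cite{LS12,DLR16,HL18} and add a weighted counting estimate. Our Lemma~\ref{lem:f} is also a weighted count, and we claim no priority for its case $\theta=0$, or for the idea that such a count removes the logarithm. For $s<\infty$, the removal of the logarithm appears to be new.

Our main point is the simplicity of the proof. The argument of \cite{NS24} sorts the cubes by the size of their averages and applies a limited-range version of the disjointness lemma of Lacey and Scurry \cite{LS12}. That lemma rests on Kolmogorov's inequality and requires a passage to sparser collections. For $q\leq r$, there follow three applications of H\"older's inequality and an optimization over an auxiliary exponent. None of these steps is needed here. We replace them by Lemma~\ref{lem:f}, which counts all cubes above a given level at once and takes one integration to prove. The same lemma controls the exceptional set, and the three cases of Theorem~\ref{thm:B} separate only when the last integral is evaluated.

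Several ingredients come from earlier work. The test function, the normalized averages, and the exceptional set are those of \cite{NS24}. Lemma~\ref{lem:f} is a version with multiplicities of the weak-type inequality of Fefferman and Stein \cite{FS71}, and it is proved by the level-set argument familiar from the Carleson embedding theorem. Lemma~\ref{lem:E} is the standard packing property of $A_\infty$ weights, as used in \cite{HP13,CRR20,NS24}. The idea of playing an estimate for the averages of $f$ against one for the weighted density of a set appears in the work of Caldarelli and Rivera-R\'ios \cite{CRR20}, where it leads to a double series.

Section~\ref{sec:prelim} fixes the notation and contains the two counting estimates. Section~\ref{sec:strategy} illustrates the idea in the setting of Theorem~\ref{thm:A}, and Section~\ref{sec:proof} gives the proof of Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

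Implicit constants depend only on $d$, $r$, $s$, $q$, and the constant in \eqref{eq:dom}. Our notation is as follows:
\begin{itemize}
\item cubes are half-open with sides parallel to the axes, and $L^\infty_0(\R^d)$ consists of the bounded functions with compact support;
\item $\langle f\rangle_{p,Q}:=\big(\frac{1}{|Q|}\int_Q|f|^p\dd x\big)^{1/p}$ and $Mf:=\sup_Q\langle f\rangle_{1,Q}\ind_Q$;
\item a weight $v$ is an almost everywhere positive measurable function, and $v(E):=\int_Ev\dd x$;
\item $\|f\|_{L^p_w(\R^d)}:=\|fw\|_{L^p(\R^d)}$ and $\|f\|_{L^{p,\infty}(\R^d,v)}:=\sup_{t>0}t\,v(\{|f|>t\})^{1/p}$, and $L^{p,\infty}_w(\R^d):=L^{p,\infty}(\R^d,w^p)$;
\item for a locally integrable weight $v$, the classes $A_1$ and $A_{\FW}$ are defined by the finiteness of
\[
[v]_1:=\Big\|\frac{Mv}{v}\Big\|_{L^\infty(\R^d)}\quad\text{and}\quad[v]_{\FW}:=\sup_Q\frac{1}{v(Q)}\int_QM(v\ind_Q)\dd x,
\]
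respectively, so that $1\leq[v]_{\FW}\leq[v]_1$.
\end{itemize}

The dyadic grids are the $3^d$ collections
\[
\mc{D}^\alpha:=\{2^{-j}([0,1)^d+(-1)^j\alpha+k):j\in\Z,\ k\in\Z^d\},\qquad\alpha\in\{0,\tfrac13,\tfrac23\}^d.
\]
Two cubes of the same grid are nested or disjoint. A subcollection of a grid is \emph{sparse} if its cubes $Q$ contain pairwise disjoint measurable sets $E_Q$ with $|E_Q|\geq\frac12|Q|$. A general sparse collection is a union of sparse collections $\mc{S}^\alpha\subseteq\mc{D}^\alpha$, one from each grid. This includes the sparse collections of \cite{NS24}, and replacing $\frac12$ by another positive number would only change the constants.

Since \eqref{eq:dom} concerns only $f\in L^\infty_0(\R^d)$, we follow \cite{NS24} in proving the estimate for such $f$. For other $f\in L^r_w(\R^d)$, the function $Tf$ is understood through the usual extension by density. This extension exists and obeys the same bound whenever $T$ is linear, or nonnegative and sublinear. The proof also applies verbatim to any $f\in L^r_w(\R^d)$ for which \eqref{eq:dom} is known.

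The first counting estimate is the key to the argument.

\begin{lemma}\label{lem:f}
Let $\mc{P}$ be a finite sparse collection in a dyadic grid, let $v$ be a locally integrable weight, and let $0\leq\theta<1$ and $\lambda>0$. If $F\geq0$ satisfies $\langle F\rangle_{1,Q}>\lambda\langle v\rangle_{1,Q}^\theta$ for all $Q\in\mc{P}$, then
\[
\sum_{Q\in\mc{P}}v(Q)\leq\frac{2}{(1-\theta)\lambda}\int_{\R^d}F\,(Mv)^{1-\theta}\dd x.
\]
\end{lemma}

\begin{proof}
For $\tau>0$, let $\mc{P}_\tau:=\{Q\in\mc{P}:\langle v\rangle_{1,Q}>\tau\}$. The maximal cubes $R$ of $\mc{P}_\tau$ are pairwise disjoint, lie in $\{Mv>\tau\}$, and satisfy $\lambda\tau^\theta|R|\leq\int_RF\dd x$. By sparseness,
\[
\sum_{Q\in\mc{P}_\tau}|Q|\leq2\sum_R|R|\leq\frac{2}{\lambda\tau^\theta}\int_{\{Mv>\tau\}}F\dd x.
\]
Now integrate over $\tau\in(0,\infty)$. The left-hand side becomes $\sum_{Q\in\mc{P}}\langle v\rangle_{1,Q}|Q|$, and the right-hand side becomes $\frac{2}{(1-\theta)\lambda}\int F\,(Mv)^{1-\theta}\dd x$.
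\end{proof}

The second estimate counts the cubes in which a given set is dense.

\begin{lemma}\label{lem:E}
Let $\mc{P}$ be a finite sparse collection in a dyadic grid, let $v\in A_{\FW}$, and let $\lambda>0$. If $E\subseteq\R^d$ satisfies $v(E\cap Q)>\lambda v(Q)$ for all $Q\in\mc{P}$, then
\[
\sum_{Q\in\mc{P}}v(Q)\leq\frac{2[v]_{\FW}}{\lambda}v(E).
\]
\end{lemma}

\begin{proof}
For each maximal cube $R$ of $\mc{P}$, we have
\[
\sum_{\substack{Q\in\mc{P}\\Q\subseteq R}}v(Q)\leq2\sum_{\substack{Q\in\mc{P}\\Q\subseteq R}}\int_{E_Q}M(v\ind_R)\dd x\leq2[v]_{\FW}v(R)\leq\frac{2[v]_{\FW}}{\lambda}v(E\cap R).
\]
Sum over these pairwise disjoint cubes $R$.
\end{proof}

\section{The strategy for Theorem~\ref{thm:A}}\label{sec:strategy}

This section is only an illustration and is not used in Section~\ref{sec:proof}. Testing $Tf$ on a set $E$ in Theorem~\ref{thm:A} leads to the sum
\[
\sum_{Q\in\mc{S}}a_Qb_Q\frac{w(Q)}{w(E)},\qquad a_Q:=\frac{\langle f\rangle_{1,Q}}{\gamma},\quad b_Q:=\frac{w(E\cap Q)}{w(Q)},
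\]
where $\gamma$ is a large multiple of $[w]_1\|f\|_{L^1_w(\R^d)}/w(E)$. After a small part of $E$ is discarded, only cubes with $a_Q\leq1$ occur.

View these cubes as the points of a measure space in which $Q$ has mass $w(Q)/w(E)$. Lemmas~\ref{lem:f} and~\ref{lem:E} say that the bounded functions $a$ and $b$ lie in weak $L^1$ of this space, with norms controlled by $1$ and $W:=[w]_{\FW}$. Passing to decreasing rearrangements bounds the sum by a multiple of
\[
\int_0^\infty\min\Big\{1,\frac1u\Big\}\min\Big\{1,\frac Wu\Big\}\dd u=2+\log W.
\]
In the general case, $a$ and $b$ are merely raised to powers. We will avoid rearrangements by working with the single function $\max\{a,b/W\}$.

\section{Proof of Theorem~\ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $v:=w_{r,s}$ and $W:=[v]_{\FW}$, and put
\[
\theta:=\frac rs,\qquad\rho:=\frac qr,\qquad\beta:=1-\frac qs=1-\theta\rho.
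\]
Then $0<\beta\leq1$, $(\frac sq)'=\frac1\beta$, and $\rho+\beta>1$. Let $f\in L^\infty_0(\R^d)$. Since $v^{1-\theta}=w^r$,
\begin{equation}\label{eq:A}
A:=\int_{\R^d}|f|^r(Mv)^{1-\theta}\dd x\leq[w]_{r,(r,s)}^r\|f\|_{L^r_w(\R^d)}^r.
\end{equation}
We may assume that $A>0$, as otherwise $Tf=0$ by \eqref{eq:dom}. Let $t>0$ and let $E$ be a bounded measurable subset of $\{|Tf|v^{-\frac1s}>t\}$ with $v(E)>0$. It suffices to prove that $t\,v(E)^{\frac1r}\lesssim K(W)A^{\frac1r}$.

Define
\[
\gamma:=\frac{4\cdot3^d}{1-\theta}\,\frac{A}{v(E)},\qquad a_Q:=\frac{\langle|f|^r\rangle_{1,Q}}{\gamma\langle v\rangle_{1,Q}^\theta},\qquad b_Q:=\frac{v(E\cap Q)}{v(Q)}.
\]
For every finite sparse collection $\mc{P}$ in a dyadic grid and every $\lambda>0$, Lemmas~\ref{lem:f} and~\ref{lem:E} give
\begin{equation}\label{eq:count}
\sum_{\substack{Q\in\mc{P}\\a_Q>\lambda}}v(Q)\leq\frac{v(E)}{2\cdot3^d\lambda}\qquad\text{and}\qquad\sum_{\substack{Q\in\mc{P}\\b_Q>W\lambda}}v(Q)\leq\frac{2v(E)}{\lambda}.
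\end{equation}

Let $\Omega$ be the union of all cubes with $a_Q>1$ from the $3^d$ grids. Finitely many such cubes from one grid have the same union as the maximal ones among them, which are disjoint and hence sparse. So the first estimate in \eqref{eq:count} with $\lambda=1$, together with monotone convergence, yields $v(\Omega)\leq\frac12v(E)$.

We apply \eqref{eq:dom} with $g:=v^\beta\ind_{E\setminus\Omega}$, which is integrable because $E$ is bounded and $v^\beta\leq1+v$. On $E\setminus\Omega$ we have $|Tf|^qg>t^qv$. Moreover, $g$ vanishes on every dyadic cube with $a_Q>1$, and
\[
\langle f\rangle_{r,Q}^q=\gamma^\rho a_Q^\rho\langle v\rangle_{1,Q}^{1-\beta},\qquad\langle g\rangle_{\frac1\beta,Q}\leq b_Q^\beta\langle v\rangle_{1,Q}^\beta.
\]
We therefore obtain a sparse collection $\mc{S}$ for which
\begin{equation}\label{eq:test}
\tfrac12t^qv(E)\leq\int_{\R^d}|Tf|^qg\dd x\lesssim\gamma^\rho\sum_{\substack{Q\in\mc{S}\\a_Q\leq1}}a_Q^\rho b_Q^\beta v(Q).
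\end{equation}

To estimate this sum, it is enough to consider a finite sparse collection $\mc{P}$ in one grid with $a_Q\leq1$ for all $Q\in\mc{P}$. Set
\[
c_Q:=\max\Big\{a_Q,\frac{b_Q}{W}\Big\}\qquad\text{and}\qquad\varphi(\lambda):=\lambda^\rho\min\{1,W\lambda\}^\beta.
\]
Since $b_Q\leq1\leq W$, we have $c_Q\leq1$ and $a_Q^\rho b_Q^\beta\leq\varphi(c_Q)$. Writing $\varphi(c_Q)=\int_0^{c_Q}\varphi'(\lambda)\dd\lambda$ and adding the two estimates in \eqref{eq:count}, we find
\[
\sum_{Q\in\mc{P}}a_Q^\rho b_Q^\beta v(Q)\leq\int_0^1\varphi'(\lambda)\sum_{\substack{Q\in\mc{P}\\c_Q>\lambda}}v(Q)\dd\lambda\leq3v(E)\int_0^1\frac{\varphi'(\lambda)}{\lambda}\dd\lambda.
\]
Splitting the last integral at $\frac1W$ and using $\rho+\beta>1$ gives
\[
\int_0^1\frac{\varphi'(\lambda)}{\lambda}\dd\lambda=\frac{\rho+\beta}{\rho+\beta-1}W^{1-\rho}+\rho\int_{1/W}^1\lambda^{\rho-2}\dd\lambda\lesssim\begin{cases}
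W^{1-\rho}&\text{if $\rho<1$,}\\
1+\log W&\text{if $\rho=1$,}\\
1&\text{if $\rho>1$.}
\end{cases}
\]
The right-hand side is $K(W)^q$. Hence \eqref{eq:test} implies $t^q\lesssim\gamma^{\frac qr}K(W)^q$, which by the definition of $\gamma$ is the required bound $t\,v(E)^{\frac1r}\lesssim K(W)A^{\frac1r}$.
\end{proof}

\end{document}
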